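# An Assumption-Free Chi-Square Confidence Region: What Does Robustness to a Few Data Points Guarantee?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Researchers drop small, worst-case subsets of their data to judge whether a finding will hold beyond the sample. We ask what this check guarantees, and show that it is the only regularity check that subsampling needs. Take any $\mathbb R^D$-valued estimator and any independent observations. Refit on $B$ random subsamples, widen each refit by the largest change that dropping $r$ more points can cause, and combine the refits with explicit weights. The resulting convex region covers a non-random point with probability at least $\Pr(\chi^2_D\le z^2)-\delta$. The numbers $r$ and $B$ do not depend on the sample size, the estimator or the population. No smoothness, moments or limiting distribution are assumed. For regular estimators the region approaches the Wald ellipsoid, so the bound is sharp. The chi-square law enters through Gromov's waist inequality, which we transfer from Gaussian space to arbitrary product spaces.

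## 1 Introduction

An empirical finding is useful only if another sample would support it. Broderick, Giordano and Meager (2020) proposed a direct check: find the largest change in an estimate that dropping a few observations can produce. They call this change the Maximum Influence Perturbation (MIP). They approximate it for smooth Z-estimators, and show that it can overturn prominent results in economics.

The MIP makes sense for any analysis, including one that trims outliers, selects a model or trains a neural network. Its motivation is generalization. Yet later work has mostly studied how to compute it, and it has remained unclear what a small MIP allows us to conclude. The usual confidence regions have the opposite weakness. Their guarantee is precise, but it rests on an asymptotic normality that complex analyses may lack and that one sample cannot verify.

In this paper we show that the MIP closes this gap. We refit the estimator on random subsamples, each omitting a fraction $\alpha$ of the data. We add to each refit its MIP for $r$ further points, and form a convex region $\mathcal K$ from the results. Theorem 1 states that
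$$
\liminf_{r,B\to\infty}\ \ \inf_{\substack{\text{sample sizes, estimators,}\\ \text{populations}}}\ \ \sup_{\theta\in\mathbb R^D}\ \Pr(\theta\in\mathcal K)\ \ge\ \Pr(\chi^2_D\le z^2).
$$
Independence is the only assumption. The fraction $\alpha\in(0,1)$ is arbitrary, so the refits may use nearly all the data. For a regular estimator, $\mathcal K$ approaches the Wald ellipsoid of radius $z$ (Proposition 1). Thus a chi-square calibration, familiar from the theorems of Wald and Wilks, is valid for every estimator, and asymptotically normal estimators are the least favorable case.

The point covered is a center of the estimator's sampling distribution. The theorem therefore controls sampling variation and not bias, which no assumption-free method can control. Section 3.3 relates this point to the true parameter, and extends the guarantee to subpopulations. Our bounds on $r$ are not numerically useful, so the result identifies what must be checked without saying how many points suffice in a given application.

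## 2 A proposed confidence region based on dropping data

Let $d=(d_1,\dots,d_N)$ have independent entries with laws $P_1,\dots,P_N$. The entries lie in a standard Borel space containing a symbol $\varnothing$ for "missing." An entry may be a whole cluster. For $S\subseteq\{1,\dots,N\}$, let $d_{-S}$ be $d$ with the entries in $S$ replaced by $\varnothing$. An *estimator* is any measurable map $T$ from such datasets to $\mathbb R^D$. We write $\Phi$ and $\varphi$ for the standard normal distribution function and density.

### 2.1 Refits and their Maximum Influence Perturbations

Fix $\alpha\in(0,1)$. Draw sets $S_1,\dots,S_B$, placing each index in each set with probability $\alpha$, independently of everything else. For $u\in\mathbb R^D$, define
$$
M_b(u):=\max_{|R|\le r}\ \big\langle u,\,T(d_{-(S_b\cup R)})\big\rangle .
$$
This is the $b$-th refit of the quantity of interest $\langle u,T\rangle$, plus its MIP for $r$ points. Sort these values as $M_{(1)}(u)\ge\dots\ge M_{(B)}(u)$.

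### 2.2 The region and its coverage

Fix a radius $z>0$ and a small trimming constant $\gamma\in(0,1)$. For $p\in[0,1]$, put
$$
\kappa:=z\sqrt{\frac{1-\alpha}{\alpha}},\qquad
\Lambda(p):=\Phi\big(\Phi^{-1}(p)+\kappa\big),\qquad
g(p):=\min\Big\{1,\frac{\Lambda(p)}{1-\gamma}\Big\}.
$$
Let $w_b:=g(b/B)-g((b-1)/B)$. Since $\Lambda'(p)=\exp(-\kappa\Phi^{-1}(p)-\kappa^2/2)$ is decreasing, $\Lambda$ and $g$ are concave. So the weights are nonnegative and nonincreasing, and they sum to one.

**Definition 1.** The *data-dropping region* is
$$
\mathcal K_r:=\Big\{\theta\in\mathbb R^D:\ \langle u,\theta\rangle\le\sum_{b=1}^B w_b\,M_{(b)}(u)\ \text{ for all }u\Big\}.
$$

Equivalently, $\mathcal K_r$ is the convex hull of the points $\sum_b w_{\pi(b)}T(d_{-(S_b\cup R_b)})$, over permutations $\pi$ and sets with $|R_b|\le r$. It is a nonempty polytope. Write $q:=\Pr(\chi^2_D\le z^2)$.

**Theorem 1.** *For every $D,\alpha,z,\gamma$ and $\delta>0$ there are integers $r_0$ and $B_0$ with the following property. Let $r\ge r_0$ and $B\ge B_0$. Then for every $N$, all $P_1,\dots,P_N$ and every estimator $T$, there is a non-random $\theta^*\in\mathbb R^D$ such that*
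$$
\Pr(\theta^*\in\mathcal K_r)\ \ge\ q-\delta .
$$

The probability is over the data and the sets $S_b$. The proof is in Appendix A.

### 2.3 Computing the region

For fixed $r$, enumeration takes at most $B(N+1)^r$ refits. It is often unnecessary, because any upper bound on the MIP enlarges the region and preserves coverage. For smooth Z-estimators, Theorem 1 of Broderick et al. bounds the MIP by their influence function approximation plus a term of order $r/N$, under their assumptions. Section 4.1 gives an explicit bound for least squares.

## 3 Underlying theory and interpretation

We begin with regular estimators, where the region takes a familiar form. We then explain why the same calibration holds in general, and discuss the point $\theta^*$.

### 3.1 Theory and interpretation for regular estimators

**Assumption 1.** The data are IID, and $T$ applies an estimator $T_n$ to the $n$ observations present. For some mean-zero $\psi$ with nonsingular covariance $\Sigma$,
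$$
T_n-\theta_0=\frac1n\sum_{i=1}^n\psi(d_i)+o_P(n^{-1/2}).
$$
For each fixed $r$, the largest change in $T_n$ from dropping at most $r$ points is $o_P(n^{-1/2})$.

Both requirements hold for smooth, nondegenerate functions of sample means with finite variance, since the largest of $n$ square-integrable terms is $o_P(\sqrt n)$. This includes OLS and IV under the usual conditions.

**Proposition 1.** *Let Assumption 1 hold, fix $r$, and put*
$$
z_\gamma:=z+\sqrt{\frac{\alpha}{1-\alpha}}\ \frac{\varphi(\Phi^{-1}(\gamma))}{1-\gamma}.
$$
*As $N\to\infty$ and then $B\to\infty$, the Hausdorff distance between $\sqrt N(\mathcal K_r-T(d))$ and $\{v:v^\top\Sigma^{-1}v\le z_\gamma^2\}$ tends to zero in probability.*

Note that $z_\gamma\to z$ as $\gamma\to0$. With half-samples and $\gamma=0.001$, we have $z_\gamma<z+0.004$. The guarantee of Theorem 1 therefore has an arbitrarily small asymptotic cost.

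### 3.2 Theory and interpretation for general estimators

**(a) In Gaussian space, the chi-square law does not require linearity.** Suppose the data were a standard normal vector $G\in\mathbb R^k$. Dropping a fraction $\alpha$ then corresponds to observing $\sqrt{1-\alpha}\,G+\sqrt\alpha\,\xi$, with $\xi$ an independent standard normal vector.

**Definition 2.** A *Gaussian model* is a measurable map $h$ from some $\mathbb R^k$ to the probability laws on a finite set $\mathcal Y\subset\mathbb R^D$. Its *refit law* at $x\in\mathbb R^k$ is
$$
\mu_x:=\mathbb E\,h\big(\sqrt{1-\alpha}\,x+\sqrt\alpha\,\xi\big).
$$

The law $\mu_x$ is continuous in $x$, however irregular $h$ is. So a suitable trimmed mean of $\mu_x$ is a continuous map from $\mathbb R^k$ to $\mathbb R^D$. Gromov's waist inequality gives a value $\theta^*$ of this map whose preimage lies within distance $z$ of $G$ with probability at least $q$. Moving $x$ by $z$ raises a probability $p$ under $\mu_x$ to at most $\Lambda(p)$. Our weights allow for exactly this change.

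**(b) Dropping a bounded number of points makes a Gaussian model accurate.** For two laws on $\mathbb R^D$, let $\|\nu-\nu'\|_H$ be the supremum of $|\nu(H)-\nu'(H)|$ over halfspaces $H$. Let $S$ be distributed as $S_1$.

**Theorem 2.** *For every $D$, $\alpha$, $m\ge2$ and $\varepsilon>0$ there is an integer $r$ with the following property. Let each $d_n$ be uniform on $m$ labeled points, and let $N$ and $T$ be arbitrary. Then there are a random set $J$ with $|J|\le r$, independent of $(d,S)$, a Gaussian model, and a coupling of $d$ with $G$, such that*
$$
\mathbb E\,\|\nu_d-\mu_G\|_H\le\varepsilon .
$$
*Here $\nu_d$ is the conditional law of $T(d_{-(S\cup J)})$ given $d$.*

The supremum over halfspaces is inside the expectation. This is essential when $D\ge2$, because the direction in which a region misses its target depends on the data. The distance is also free of any scale, so we need not know the estimator's rate of convergence.

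**(c) Convexity removes the restriction to finite populations.** Given $m$ independent datasets, we can draw each observation from its $m$ available values and apply Theorem 2. This produces a target that depends on the $m$ datasets. Helly's theorem then shows that one non-random target does nearly as well.

### 3.3 What the region covers

Throughout this subsection, $r$ and $B$ are as in Theorem 1.

**(a) The target inherits the estimator's accuracy.** Let $C$ be a convex set containing all the refits $T(d_{-(S_b\cup R)})$ with probability greater than $1-q+\delta$. Then $\theta^*\in\mathcal K_r\subseteq C$ with positive probability, so $\theta^*\in C$. In particular, the target is consistent at any rate at which the refits are.

**(b) Under symmetry, the true parameter is covered in finite samples.**

**Corollary 1.** *Suppose there are maps $\iota_n$ that preserve $P_n$ and fix $\varnothing$, with*
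$$
T(\iota_1x_1,\dots,\iota_Nx_N)=2\theta_0-T(x)\quad\text{for all }x.
$$
*Then $\Pr(\theta_0\in\mathcal K_r)\ge1-2(1-q+\delta)$.*

*Proof.* The sets $\mathcal K_r$ and $2\theta_0-\mathcal K_r$ have the same law. So each of $\theta^*$ and $2\theta_0-\theta^*$ is missed with probability at most $1-q+\delta$. A convex set containing both contains $\theta_0$. ∎

**(c) Dropping a fixed fraction gives coverage for subpopulations.** Broderick et al. are chiefly concerned with target populations that differ slightly from the one sampled. Call $Q=(Q_1,\dots,Q_N)$ a *$\rho$-subpopulation* if $(1-\rho)Q_n\le P_n$ for all $n$. It arises by removing a fraction $\rho$ of the population in any way. Let $\theta^*(Q)$ be the target of Theorem 1 for the laws $\rho\,\delta_\varnothing+(1-\rho)Q_n$.

**Corollary 2.** *For every $\rho$-subpopulation $Q$ and integer $k\ge0$, the region computed from the original sample satisfies*
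$$
\Pr\big(\theta^*(Q)\in\mathcal K_{r+k}\big)\ge q-\delta-\Pr\big(\mathrm{Bin}(N,\rho)>k\big).
$$

*Proof.* Keep $d_n$ with probability $(1-\rho)\frac{dQ_n}{dP_n}(d_n)$, and let $R_0$ be the set not kept. Then $d_{-R_0}$ has the stated laws and $|R_0|\sim\mathrm{Bin}(N,\rho)$. When $|R_0|\le k$, the region $\mathcal K_r$ computed from $d_{-R_0}$ lies inside the region $\mathcal K_{r+k}$ computed from $d$. ∎

The analyst does not need to know $Q$.

### 3.4 Related work

Most theory for worst-case data dropping concerns computation. Moitra and Rohatgi (2023), Freund and Hopkins (2023) and Rubinstein and Hopkins (2025) give algorithms and certificates for least squares. Huang et al. (2024) document failures of the approximations. On the statistical side, Konrad and Kuschnig (2025) derive extreme value limits for the maximal influence in least squares. Cheng et al. (2026) develop inference under local tilts of the population for convex M-estimators. These results do not give coverage for a general estimator.

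Chi-square calibration is classically derived from an asymptotically linear expansion. This is so for likelihood (Wilks, 1938), empirical likelihood (Owen, 1990) and its distributionally robust extensions (Duchi, Glynn and Namkoong, 2021). Resampling theory needs either similar expansions (Wu, 1990), a limit law and its rate (Politis and Romano, 1994), or stability conditions on the population (Austern and Syrgkanis, 2020). We replace such conditions by a quantity computed from the observed sample.

The closest precedents in aim are the inequality of Efron and Stein (1981) and the HulC of Kuchibhotla, Balakrishnan and Wasserman (2024). The former shows that the jackknife variance is conservative in expectation, but gives no confidence region. The latter takes hulls of estimates on disjoint batches, and is valid under conditions on median bias. Each of its fits uses only a fraction of the data, and its region does not approach the Wald ellipsoid. We know of no earlier multivariate region with the sharp chi-square guarantee for all estimators.

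Several ingredients are borrowed. The function $\Lambda$ is the distortion of Wang (2000), and $\mathcal K_0$ is a weighted-mean trimmed region in the sense of Dyckerhoff and Mosler (2011). Its link to Gaussian shifts is the Neyman–Pearson argument used in randomized smoothing (Cohen, Rosenfeld and Kolter, 2019). The strategy of moving a discrete problem to Gaussian space is due to Mossel, O'Donnell and Oleszkiewicz (2010), who assume small influences. Lemma 1 is a version of the cuttings of Clarkson (1987) and the halfspace containers of Braverman et al. (2021). Lemma 3 resembles regularity lemmas for Boolean functions (Jones, 2016). Lemma 4 adapts the usual proof of the centerpoint theorem, and Lemma 5 uses the compression argument of scenario optimization (Calafiore and Campi, 2005).

## 4 Examples

### 4.1 Least squares with many controls

Let $T=L\hat\beta$ consist of $D$ coefficients from a regression with any number of controls. On a given subsample, let $A=\sum_n x_nx_n^\top$ be invertible, let $e_n$ be the residuals, and let $h_{\max}$ be the largest leverage. By the Woodbury identity, dropping $R$ changes $T$ by
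$$
-LA^{-1}X_R^\top\big(I-X_RA^{-1}X_R^\top\big)^{-1}e_R .
$$
The matrix $X_RA^{-1}X_R^\top$ is positive semidefinite with trace at most $rh_{\max}$. So if $rh_{\max}<1$, the change has norm at most
$$
\frac{r\,\max_n\|LA^{-1}x_n\|\,\max_n|e_n|}{1-rh_{\max}} .
$$
One fit per subsample then yields a valid region, under arbitrary heteroskedasticity and misspecification.

If the design is fixed, the linear model is correct and the errors are symmetric, Corollary 1 applies with $\iota_n$ reversing the $n$-th error. For this purpose we may set $T=\theta_0$ on singular subsamples, and subtract the probability that one is encountered.

### 4.2 Non-differentiable functions of means

Let $T=f(\bar d)$, where $f$ is Lipschitz and the data are IID with finite variance. Examples include the largest of several means and soft-thresholded means. At a kink the limit need not be normal, and the ordinary bootstrap can be inconsistent (Fang and Santos, 2019).

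For fixed $r$ and $B$, the MIP is $o_P(N^{-1/2})$ and $\mathcal K_r$ has diameter $O_P(N^{-1/2})$. Theorem 1 holds uniformly over the location of the kinks. The target reflects the estimator's bias, and may differ from $f(\mathbb E d_1)$ by order $N^{-1/2}$.

## 5 Conclusion

Sensitivity to a few observations has mainly served as a warning sign. We have shown that it also supports a positive statement. Once a bounded number of worst-case deletions is allowed for, subsampling has chi-square coverage for every estimator of independent data.

Two questions remain. Our proof gives an impractically large $r_0$, and we do not know its true size or whether a finite $r$ allows $\delta=0$. We also do not know how to treat dependent observations that cannot be grouped into independent clusters.

## Appendix A. Detailed proofs

Besides the theorems of Helly and Carathéodory, we use three known results.

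**Fact 1 (waist inequality; Gromov, 2003; Klartag, 2017, Theorem 1.1).** Let $k\ge D$ and let $f:\mathbb R^k\to\mathbb R^D$ be continuous. There is $\theta$ such that, for every $z>0$, a standard normal vector lies within distance $z$ of $f^{-1}(\theta)$ with probability at least $\Pr(\chi_D^2\le z^2)$.

For the next fact, an *ensemble* is a list of functions on a finite probability space that, together with the constant $1$, form an orthonormal basis. A *multilinear polynomial* has the form $Q(x)=\sum_\sigma \hat Q(\sigma)\prod_{n=1}^N x_{n,\sigma_n}$, with $x_{n,0}:=1$. The degree $|\sigma|$ of a term is the number of nonzero entries of $\sigma$. The *influence* of $n$ is $\sum_{\sigma:\sigma_n\ne0}\hat Q(\sigma)^2$.

**Fact 2 (invariance principle; Mossel et al., 2010; Isaksson and Mossel, 2012).** For all integers $M,j$ and all $p,e>0$ there is $\tau>0$ with the following property. Let $Q$ be a vector of $M$ multilinear polynomials, each with degree at most $j$, variance at most $1$ and influences at most $\tau$. Let $X$ consist of $N$ independent copies of an ensemble on a space whose atoms have mass at least $p$. Let $G$ be an array of independent standard normals. Then $|\mathbb E\Psi(Q(X))-\mathbb E\Psi(Q(G))|\le e$ for all $1$-Lipschitz $\Psi:\mathbb R^M\to\mathbb R$.

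**Fact 3 (VC theory; Matoušek, 2002, Chapter 10; van der Vaart and Wellner, 1996, Part 2).** Boolean combinations of a bounded number of halfspaces in $\mathbb R^D$ form a class of finite VC dimension. A class of VC dimension $v$ cuts out at most $(k+1)^v$ subsets of any $k$ points. For such classes of combinations, the following hold uniformly over probability laws.

1. Some set, of size bounded in terms of $v$ and $\beta$, meets every member of mass greater than $\beta$.
2. The $L^2$ covering numbers are bounded in terms of $v$ and the radius.
3. The expected uniform error of an empirical law of $B$ draws tends to zero as $B\to\infty$.

### A.1 The Gaussian representation

A list of affine functions partitions $\mathbb R^D$ into *cells*, according to their signs in $\{-,0,+\}$. Let $\mathcal P_K$ be the class of all cells of all lists of at most $K$ affine functions.

**Lemma 1.** *There is $v=v(D)$, and for each $\beta>0$ there is $K=K(D,\beta)$, with the following property. For every law $\nu$ on $\mathbb R^D$ there are a list of at most $K$ affine functions and a family $\mathcal E$ of VC dimension at most $v$ such that:*

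1. *each $E\in\mathcal E$ is a union of cells and has $\nu(E)\le\beta$;*
2. *for each closed halfspace $H$, some $E\in\mathcal E$ makes $H\setminus E$ a union of cells.*

*Proof.* For affine functions $\ell_1,\dots,\ell_j$ with $j\le D+1$, put
$$
E(\ell_1,\dots,\ell_j):=\{y:\ \min_i\ell_i(y)<0<\max_i\ell_i(y)\}.
$$
These sets form a class of VC dimension at most some $v(D)$. Choose a set $\mathcal N$ of bounded size that meets every member of mass greater than $\beta$. Add $D+1$ affinely independent points to $\mathcal N$.

The hyperplanes $\{\ell:\ell(y)=0\}$, for $y\in\mathcal N$, divide the $(D+1)$-dimensional space of affine functions into pointed polyhedral cones. Let the list contain one nonzero function from each extreme ray. Its length is bounded in terms of $D$ and $\beta$. Let $\mathcal E$ consist of the sets $E(\ell_1,\dots,\ell_j)$ whose arguments belong to the list and lie in a common closed cone. Such a set is a union of cells and contains no point of $\mathcal N$. This proves the first claim.

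Now let $H=\{\ell\ge0\}$. By Carathéodory's theorem, $\ell=\sum_{i\le j}a_i\ell_i$ for such $\ell_1,\dots,\ell_j$, with all $a_i>0$. Outside $E(\ell_1,\dots,\ell_j)$, we have $\ell(y)\ge0$ if and only if every $\ell_i(y)\ge0$. This proves the second claim. ∎

The family $\mathcal E$ grows as $\beta$ shrinks, so a union bound cannot show that its members are simultaneously small under a refit law. The next lemma uses the VC dimension instead.

**Lemma 2.** *Fix $\alpha$ and $v$. There is a function $\omega$, with $\omega(\beta)\to0$ as $\beta\to0$, with the following property. Take any Gaussian model and any family $\mathcal E$ of subsets of $\mathcal Y$ with VC dimension at most $v$. If $\mathbb E\,h(G)(E)\le\beta$ for every $E\in\mathcal E$, then*
$$
\mathbb E\max_{E\in\mathcal E}\mu_G(E)\le\omega(\beta).
$$

*Proof.* Put $\lambda=\sqrt{1-\alpha}$, and let $E(x)$ be the first maximizer of $\mu_x(E)$. Let $G_t$ be a standard normal vector, jointly normal with $G$, with cross-covariance $tI$. Define
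$$
c(t):=\mathbb E\,h(G_t)\big(E(G)\big).
$$
Then $c(0)\le\beta$, and we must bound $c(\lambda)$.

Suppose $0\le s<t\le\lambda$ and $t-s\le(1-\lambda)/\sqrt{v+1}$. We claim that, for every integer $l>v$,
$$
c(t)^{v+1}\le l\,c(s)+\frac{(l+1)^v}{\binom l{v+1}}. \tag{1}
$$

Take independent standard normal vectors $\xi_0,\dots,\xi_l,\xi'$. Put $X_i=\sqrt t\,\xi_0+\sqrt{1-t}\,\xi_i$ for $1\le i\le l$. Given all these vectors, draw $Y_i\sim h(X_i)$ independently. For each $U\subseteq\{1,\dots,l\}$ of size $v+1$, put
$$
G^U=\frac s{\sqrt t}\,\xi_0+\frac{t-s}{\sqrt{1-t}}\sum_{i\in U}\xi_i+a\,\xi' .
$$
We can choose $a$ to make $G^U$ standard normal, because
$$
\frac{s^2}t+(v+1)\frac{(t-s)^2}{1-t}\le t+(1-t)=1.
$$
The correlation of $G^U$ with $X_i$ is $t$ for $i\in U$ and $s$ for $i\notin U$.

Comparing covariances shows that $(G^U,(X_i)_{i\in U})$ has the same law as
$$
\Big(G,\ \big(tG+\sqrt{t-t^2}\,\zeta_0+\sqrt{1-t}\,\zeta_i\big)_{i\in U}\Big),
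$$
where the $\zeta_i$ are further independent standard normal vectors. Conditioning on $(G,\zeta_0)$ and applying Jensen's inequality gives
$$
\Pr\big(Y_i\in E(G^U)\text{ for all }i\in U\big)\ge c(t)^{v+1}.
$$
For $i\notin U$ we have $\Pr(Y_i\in E(G^U))=c(s)$. Hence
$$
\Pr\big(\{i:Y_i\in E(G^U)\}=U\big)\ge c(t)^{v+1}-l\,c(s).
$$
The family $\mathcal E$ cuts out at most $(l+1)^v$ index sets from $Y_1,\dots,Y_l$. Summing over $U$ proves (1).

The last term of (1) vanishes as $l\to\infty$. Minimizing over $l$ therefore bounds $c(t)$ by a function of $c(s)$ that depends only on $v$ and tends to zero at zero. A number of steps depending only on $\alpha$ and $v$ leads from $0$ to $\lambda$. ∎

For the rest of this subsection, each $d_n$ is uniform on $\{1,\dots,m\}$ and $Z:=d_{-S}$. Let $e_1,\dots,e_{m-1}$ be an ensemble for $d_n$. We obtain an ensemble for $Z_n$ as follows. For $i<m$, let $\chi_i=e_i/\sqrt{1-\alpha}$ on $\{1,\dots,m\}$ and $\chi_i(\varnothing)=0$. Let $\chi_m$ be the standardized indicator of $\varnothing$. Then
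$$
\mathbb E[\chi_i(Z_n)\mid d_n]=\sqrt{1-\alpha}\;e_i(d_n)\quad(i<m),\qquad \mathbb E[\chi_m(Z_n)\mid d_n]=0. \tag{2}
$$

Every real function $f$ of $Z$ is a multilinear polynomial in these ensembles, with coefficients $\hat f(\sigma)$. For $\eta\in(0,1)$, define
$$
I_n(f):=\sum_{\sigma:\sigma_n\neq0}\eta^{2|\sigma|}\hat f(\sigma)^2 .
$$
The map $\sqrt{I_n}$ is a seminorm bounded by the $L^2$ norm. If $|f|\le1$, then
$$
\sum_nI_n(f)\le\max_j j\eta^{2j}\le(1-\eta^2)^{-1}. \tag{3}
$$

**Lemma 3.** *For all $K$, $\eta$ and $\tau>0$ there is $r=r(D,K,\eta,\tau)$ with the following property. For every $N$ and $T$ there is a random set $J$ with $|J|\le r$ such that the functions $f_C(x):=\Pr(T(x_{-J})\in C)$ satisfy $I_n(f_C)\le\tau$ for all $n$ and all $C\in\mathcal P_K$.*

*Proof.* For a fixed set $A$ of indices, put $f_{A,C}(x)=\mathbf 1\{T(x_{-A})\in C\}$ and
$$
\mathcal I(A):=\Big\{n:\ \sup_{C\in\mathcal P_K}I_n(f_{A,C})>\tau/4\Big\}.
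$$
By Fact 3, the functions $f_{A,C}$ can be covered in $L^2$, to within $\sqrt\tau/4$, by $n_0=n_0(D,K,\tau)$ of them. If $n\in\mathcal I(A)$, one of these has $I_n>\tau/16$. So (3) gives
$$
|\mathcal I(A)|\le r_1:=\Big\lceil\frac{16\,n_0}{\tau(1-\eta^2)}\Big\rceil .
$$
Also $\mathcal I(A)\cap A=\emptyset$, since $f_{A,C}$ does not depend on the entries in $A$.

Set $A_0=\emptyset$ and $A_{j+1}=A_j\cup\mathcal I(A_j)$. The sets $\mathcal I(A_j)$ are then disjoint. Let $L=\lceil2/\sqrt\tau\rceil$, and let $J=A_j$ with $j$ uniform on $\{0,\dots,L-1\}$. Then $|J|\le Lr_1=:r$. Each $n$ lies in at most one $\mathcal I(A_j)$, so
$$
\sqrt{I_n(f_C)}\le\frac1L\sum_{j<L}\sqrt{I_n(f_{A_j,C})}\le\frac{\sqrt\tau}2+\frac1L\le\sqrt\tau . \qquad∎
$$

**Proof of Theorem 2.** Put $\lambda=\sqrt{1-\alpha}$. Take $v$ from Lemma 1 and $\omega$ from Lemma 2. Choose $\beta$ with $\omega(2\beta)\le\varepsilon/2$, and take $K$ from Lemma 1. Below, $o(1)$ denotes a quantity that can be made arbitrarily small by taking first $\eta$ close to $1$ and then $\tau$ small. These choices depend only on $D,\alpha,m$ and $\varepsilon$.

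*Reduction to cells.* Take $J$ from Lemma 3. Apply Lemma 1 to the unconditional law $\nu$ of $T(Z_{-J})$, obtaining $\mathcal E$ and nonempty cells $C_1,\dots,C_M$ with $M\le3^K$. There is no circularity, because $J$ works for all of $\mathcal P_K$ at once.

Choose one point in each cell to form $\mathcal Y$. We identify laws on $\mathcal Y$ with the simplex $\Delta\subset\mathbb R^M$. The function $f=(f_{C_1},\dots,f_{C_M})$ takes values in $\Delta$. Write its polynomial as $Q(x,x')$, where $x$ holds the variables for $\chi_1,\dots,\chi_{m-1}$ and $x'$ holds those for $\chi_m$. By (2),
$$
F(d):=\big(\nu_d(C_i)\big)_{i\le M}=Q(\lambda e(d),0).
$$

*Construction of the model.* The polynomial $Q(\eta x,\eta x')$ has influences at most $\tau$. Its terms of degree above $j$ have $L^2$ norm at most $\eta^j$, under both discrete and Gaussian inputs. So Fact 2 applies after truncating at a large degree.

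On discrete inputs, this polynomial is the conditional mean of $f$ after each entry of $Z$ is redrawn with probability $1-\eta$. It therefore lies in $\Delta$. Apply Fact 2 with $\Psi$ the distance to $\Delta$, and let $h_0(x,x')$ be the Euclidean projection of $Q(\eta x,\eta x')$ onto $\Delta$. For independent standard normal arrays $G$ and $G'$, we obtain
$$
\mathbb E\|h_0(G,G')-Q(\eta G,\eta G')\|=o(1). \tag{4}
$$
Our Gaussian model is $h(x):=\mathbb E\,h_0(x,G')$.

*Comparison on cells.* By multilinearity,
$$
\mathbb E\big[Q(\eta(\lambda G+\sqrt\alpha\,\xi),\eta G')\mid G\big]=Q(\eta\lambda G,0).
$$
So (4) and Jensen's inequality give $\mathbb E\|\mu_G-Q(\eta\lambda G,0)\|=o(1)$.

A second application of Fact 2, with the same truncation, shows that the laws of $Q(\eta\lambda G,0)$ and $Q(\eta\lambda e(d),0)$ are within $o(1)$ in Wasserstein-1 distance. Finally, orthonormality gives
$$
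\mathbb E\|Q(\eta\lambda e(d),0)-F(d)\|\le\sup_j\lambda^j(1-\eta^j)=o(1).
$$
Hence the laws of $F(d)$ and $\mu_G$ are within $o(1)$ in Wasserstein-1 distance. Since $M\le3^K$, we can couple $d$ and $G$ so that
$$
\mathbb E\|F(d)-\mu_G\|_1\le\varepsilon/2. \tag{5}
$$

*Comparison on halfspaces.* The mean of $Q(\eta G,\eta G')$ is $(\nu(C_i))_i$. So by (4) we may also require that $\mathbb E\,h(G)(E)\le2\beta$ for all $E\in\mathcal E$. Lemma 2 then gives $\mathbb E\max_E\mu_G(E)\le\varepsilon/2$.

For a closed halfspace $H$, take $E$ as in Lemma 1. The sets $H\setminus E$ and $E$ are disjoint unions of cells, so
$$
\begin{aligned}
|\nu_d(H)-\mu_G(H)|&\le|\nu_d(H\setminus E)-\mu_G(H\setminus E)|+\max\{\nu_d(E),\mu_G(E)\}\\
&\le\|F(d)-\mu_G\|_1+\max_{E'\in\mathcal E}\mu_G(E').
\end{aligned}
$$
Open halfspaces follow by complementation. Take the supremum over $H$, take expectations, and use (5). ∎

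### A.2 Coverage

Let $\tilde g:[0,1]\to[0,1]$ be continuous and nondecreasing, with $\tilde g(0)=0$ and $\tilde g(1)=1$. For a finitely supported law $\nu$, let $A_{\tilde g}(\nu,u)$ be the mean of the real distribution with survival function
$$
t\mapsto\tilde g\big(\nu\{y:\langle u,y\rangle>t\}\big).
$$
A pointwise larger survival function has a larger mean. If $\nu$ is the empirical law of $Y_1,\dots,Y_B$, then $A_g(\nu,u)=\sum_bw_b\langle u,Y\rangle_{(b)}$, with the values sorted in decreasing order.

For $0\le s\le\gamma$, put
$$
g_s(p):=\min\{1,(p-s)_+/(1-\gamma)\}.
$$
Then $A_{g_s}(\nu,u)$ is the mean of $\langle u,y\rangle$ after discarding the top $s$ and the bottom $\gamma-s$ of the mass. Set $a:=\gamma/(2D+2)$.

**Lemma 4.** *For each finite $\mathcal Y\subset\mathbb R^D$ there is a continuous map $c$ from laws on $\mathcal Y$ to $\mathbb R^D$ such that $\langle u,c(\nu)\rangle\le A_{g_a}(\nu,u)$ for all $\nu$ and $u$.*

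*Proof.* Fix $\nu$ and directions $u_0,\dots,u_D$. Let $\nu_i\le\nu$ be the top mass $2a$ in direction $u_i$, splitting atoms if needed. The measure $\nu-\max_i\nu_i$ has mass at least $1-2a(D+1)=1-\gamma$. Scale it down to mass $1-\gamma$. It is dominated by each $\nu-\nu_i$, so its barycenter $y$ satisfies $\langle u_i,y\rangle\le A_{g_{2a}}(\nu,u_i)$ for every $i$.

Helly's theorem, applied within the compact convex hull of $\mathcal Y$, now gives a point $c_\nu$ with $\langle u,c_\nu\rangle\le A_{g_{2a}}(\nu,u)$ for all $u$.

If $\nu'$ is within total variation $a$ of $\nu$, then $A_{g_{2a}}(\nu,u)\le A_{g_a}(\nu',u)$. So $c_\nu$ satisfies the required inequalities throughout a neighborhood of $\nu$. These inequalities are preserved by convex combinations. Cover the simplex by finitely many such neighborhoods, and combine the points $c_\nu$ with a continuous partition of unity. ∎

**Lemma 5.** *Let $\mathcal K^1,\dots,\mathcal K^m$ be IID random polytopes in $\mathbb R^D$. Then*
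$$
\mathbb E\max_\theta\frac1m\sum_{j=1}^m\mathbf 1\{\theta\in\mathcal K^j\}\le\sup_\theta\Pr(\theta\in\mathcal K^1)+\frac Dm+\sqrt{\frac{D\log m}{2m}} .
$$

*Proof.* For a nonempty set $I$ of at most $D$ indices, let $\theta_I$ be the point of least norm in $\bigcap_{j\in I}\mathcal K^j$. Set $\theta_I=0$ if the intersection is empty. We first show that some $\theta_I$ attains the maximum.

Take a largest intersecting subfamily, and let $\theta^\circ$ be the point of least norm in its intersection. If $\theta^\circ=0$, any single member will do for $I$. Otherwise, the subfamily and the open ball of radius $\|\theta^\circ\|$ about the origin have no common point. By Helly's theorem, at most $D+1$ of these sets already have no common point, and the ball must be one of them. Let $I$ index the others. Then $\theta_I=\theta^\circ$, by uniqueness of the point of least norm.

There are at most $m^D$ sets $I$. For each one, the polytopes outside $I$ are independent of $\theta_I$. By Hoeffding's lemma,
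$$
\frac1m\sum_{j\notin I}\Big(\mathbf 1\{\theta_I\in\mathcal K^j\}-\Pr(\theta_I\in\mathcal K^j\mid\theta_I)\Big)
$$
is sub-Gaussian with variance proxy $1/(4m)$. The expected maximum of these variables is at most $\sqrt{D\log m/(2m)}$. The indices in $I$ contribute at most $D/m$. ∎

**Proof of Theorem 1.** Choose $m\ge2$ with $D/m+\sqrt{D\log m/(2m)}<\delta/2$. Choose $\varepsilon_1>0$ with $\Lambda(\varepsilon_1)\le a$. Let $r_0$ be given by Theorem 2 with $\varepsilon=\varepsilon_1\delta/4$. By Fact 3, choose $B_0$ so that an empirical law of $B\ge B_0$ draws has expected error at most $\varepsilon$ in $\|\cdot\|_H$.

*Step 1: each $d_n$ is uniform on $m$ labeled points.* Take $J$, the Gaussian model and the coupling from Theorem 2. Adding unused coordinates, we may assume that $G$ has dimension at least $D$.

Let $J_1,\dots,J_B$ be independent copies of $J$, and put $Y_b=T(d_{-(S_b\cup J_b)})$. Given $d$, the $Y_b$ are IID with law $\nu_d$. Let $\hat\nu$ be their empirical law. By Markov's inequality,
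$$
\Pr\big(\|\hat\nu-\mu_G\|_H>\varepsilon_1\big)\le2\varepsilon/\varepsilon_1=\delta/2. \tag{6}
$$

Take $c$ from Lemma 4. The map $x\mapsto c(\mu_x)$ is continuous, since $\mu_x$ is a Gaussian convolution of a bounded function. Let $\theta^*$ be the value supplied by Fact 1. By (6), with probability at least $q-\delta/2$, both of the following hold:

- $\|\hat\nu-\mu_G\|_H\le\varepsilon_1$;
- some $x$ satisfies $\|x-G\|\le z$ and $c(\mu_x)=\theta^*$.

Work on this event, and let $H=\{y:\langle u,y\rangle>t\}$. The numbers $\mu_x(H)$ and $\mu_G(H)$ are means of the same $[0,1]$-valued function under two normal laws with covariance $\alpha I$. The centers of these laws are at most $z\sqrt{1-\alpha}=\kappa\sqrt\alpha$ apart. The Neyman–Pearson lemma gives $\mu_x(H)\le\Lambda(\mu_G(H))$.

Since $\Lambda$ is increasing and concave with $\Lambda(0)=0$, it follows that
$$
\mu_x(H)\le\Lambda(\hat\nu(H))+\Lambda(\varepsilon_1)\le\Lambda(\hat\nu(H))+a .
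$$
Therefore $g_a(\mu_x(H))\le g(\hat\nu(H))$ for all $u$ and $t$. Comparing means,
$$
\langle u,\theta^*\rangle\le A_{g_a}(\mu_x,u)\le A_g(\hat\nu,u)=\sum_bw_b\langle u,Y\rangle_{(b)}\le\sum_bw_bM_{(b)}(u).
$$
The last inequality holds because $|J_b|\le r$, so that $\langle u,Y_b\rangle\le M_b(u)$. Hence $\Pr(\theta^*\in\mathcal K_r)\ge q-\delta/2$.

*Step 2: general populations.* Form an $N\times m$ array of independent entries, with row $n$ drawn from $P_n$. Permute each row uniformly and independently. The columns of the permuted array are IID copies of $d$. Compute a region $\mathcal K^j$ from each column, using fresh sets $S_b$. These regions are IID copies of $\mathcal K_r$.

Now condition on the unpermuted array. Each permuted column has independent entries, with entry $n$ uniform on the $m$ labeled values in row $n$. By Step 1, a single point, depending on the array, lies in each $\mathcal K^j$ with conditional probability at least $q-\delta/2$. So the left side of Lemma 5 is at least $q-\delta/2$. By our choice of $m$,
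$$
\sup_\theta\Pr(\theta\in\mathcal K_r)>q-\delta. \qquad∎
$$

**Proof of Proposition 1.** Fix $B$. The observations outside $S_b$ form an IID sample of size $(1-\alpha+o_P(1))N$. By Assumption 1, uniformly over $|R|\le r$,
$$
\sqrt N\big(T(d_{-(S_b\cup R)})-T(d)\big)=\frac1{(1-\alpha)\sqrt N}\sum_n\big(\alpha-\mathbf 1\{n\in S_b\}\big)\psi(d_n)+o_P(1).
$$
By the central limit theorem, these $B$ vectors converge jointly to $\sqrt{\alpha/(1-\alpha)}\,\Sigma^{1/2}\xi_b$, with the $\xi_b$ independent and standard normal. The region depends continuously on the refits. So $\sqrt N(\mathcal K_r-T(d))$ converges in law to $\sqrt{\alpha/(1-\alpha)}\,\Sigma^{1/2}W_B$, where $W_B$ has support function $\sum_bw_b\langle u,\xi\rangle_{(b)}$.

For a unit vector $u$, this sum is the integral of the empirical upper quantile function of $\langle u,\xi_b\rangle$ against $g'$. We have $\|g'\|_2\le e^{\kappa^2/2}/(1-\gamma)$. By Cauchy–Schwarz, the sum differs from $\int_0^1\Phi^{-1}(1-p)g'(p)\,dp$ by at most $\|g'\|_2$ times the Wasserstein-2 distance between the empirical law of the $\xi_b$ and the standard normal law. This distance does not depend on $u$, and tends to zero as $B\to\infty$.

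The integral is the mean of $\mathcal N(\kappa,1)$ with its lowest mass $\gamma$ discarded, namely $\kappa+\varphi(\Phi^{-1}(\gamma))/(1-\gamma)$. Multiplying by $\sqrt{\alpha/(1-\alpha)}$ gives $z_\gamma$. ∎

## Appendix B. Theorem 1 is tight

**The chi-square probability cannot be improved.** Let $T$ be the mean of IID standard normal vectors in $\mathbb R^D$. Among balls of a given radius, the centered ball has the largest normal measure. So by Proposition 1, for every fixed $r$,
$$
\limsup_{B\to\infty}\ \limsup_{N\to\infty}\ \sup_\theta\Pr(\theta\in\mathcal K_r)\le\Pr(\chi^2_D\le z_\gamma^2).
$$
The right side tends to $q$ as $\gamma\to0$.

**The Maximum Influence Perturbation cannot be omitted.** Take $D=1$, $\alpha=1/2$, $r=0$ and $\gamma<\Phi(-z)$. Let the $d_n$ be IID Bernoulli variables that are all zero with probability $1/2$. Let $T$ indicate that some retained observation equals one.

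If all observations are zero, then $\mathcal K_0=\{0\}$. Otherwise each refit is zero with probability at most $1/2$. The lower endpoint of $\mathcal K_0$ is $1-g(\hat p)$, where $\hat p$ is the fraction of refits equal to zero. Since $g(1/2)<1$, this endpoint is positive with probability tending to one as $B\to\infty$. So no point is covered with probability above $1/2+o(1)$, even when $q=0.95$.

**The target cannot be prescribed as the mean or median.** In the same example, let the observations be all zero with probability $0.4$. Then $T(d)$ has mean $0.6$ and median $1$. With probability $0.4$, every subsample gives the estimate $0$, and any region within the convex hull of subsample estimates misses both values. This is the obstruction of Bahadur and Savage (1956), and it is the reason that Theorem 1 asserts the existence of $\theta^*$ instead of fixing it in advance.
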